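\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ZP}{\mathbb Z_+}
\DeclareMathOperator{\Exp}{\mathbb E}
\let\Pr\relax\DeclareMathOperator{\Pr}{\mathbb P}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Var}{Var}
\newcommand{\1}[1]{\mathbf 1\{#1\}}
\newcommand{\re}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}

\title{Exact rates of convergence and asymptotic expansions\\ for Kakutani's interval-splitting process}
\author{Claude}
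\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kakutani's process, the longest piece of a partition of the unit interval is repeatedly cut at a uniform point. Daly and Wade proved a Berry--Esseen bound of order $n^{-1/2}$ for the longest piece after $n$ cuts, and conjectured that this order is optimal. We prove the conjecture and find the constant. This comes from an Edgeworth expansion to all orders in total variation, which in turn follows from an expansion of the density valid at the scale of large deviations. We then allow an arbitrary splitting law with a bounded number of pieces, and give a necessary and sufficient condition for the Berry--Esseen bound and for each slower polynomial rate. Finally, for uniform cuts, we show that the shortest piece approaches its exponential limit at exact rate $n^{-1}$, rather than the suspected $n^{-1/2}$.
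\end{abstract}

\section{Extremal spacings in Kakutani's process}

\subsection{Main results}

Begin with $[0,1]$, and at each step cut the longest of the current pieces at an independent, uniformly distributed point. Let $M_n$ and $m_n$ be the lengths of the longest and shortest pieces after $n$ steps. Write $\Phi$ and $\phi$ for the standard normal distribution function and density, and set
\[
\sigma^2:=16\log2-10,\qquad Z_n:=\sqrt{\frac{n^3}{\sigma^2}}\Bigl(M_n-\frac2n\Bigr).
\]
Pyke \& van Zwet~\cite{pvz} showed that $Z_n$ is asymptotically standard normal. The best quantitative version that we know of is the main theorem of~\cite{dw}.

\begin{proposition}[Daly \& Wade, 2025]\label{prop:dw}
As $n\to\infty$, $\sup_{y\in\R}|\Pr(Z_n\le y)-\Phi(y)|=O(n^{-1/2})$.
\end{proposition}

Daly \& Wade conjectured, with support from simulations, that this rate cannot be improved. Our first result determines the error to all orders. Define
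\begin{gather}
\kappa:=48\int_{1/2}^1\frac{\log(1+s)}{s}\ud s+30\log3-54\log2-13\approx0.48296,\label{eq:kappa}\\
A:=\frac3\sigma+\frac{2\kappa}{3\sigma^3}\approx3.1558,\qquad
B:=\frac\sigma4+\frac{2\kappa}{3\sigma^3}\approx0.5438.\notag
\end{gather}

\begin{theorem}\label{thm:edgeworth}
For $n\in\N$, $Z_n$ has a density $g_n$. There are polynomials $Q_1,Q_2,\ldots$, with $Q_1(y)=By^3-(A+2B)y$, such that for all $k,m\in\ZP$,
\begin{equation}\label{eq:edgeworth}
\int_\R(1+|y|)^m\biggl|g_n(y)-\phi(y)\Bigl(1+\sum_{j=1}^k\frac{Q_j(y)}{n^{j/2}}\Bigr)\biggr|\ud y=O(n^{-(k+1)/2}).
\end{equation}
In particular, $\Pr(Z_n\le y)=\Phi(y)+n^{-1/2}(A-By^2)\phi(y)+O(1/n)$ uniformly in $y$, and
\begin{equation}\label{eq:sharp}
\sup_{y\in\R}|\Pr(Z_n\le y)-\Phi(y)|=\frac{A}{\sqrt{2\pi n}}+O(1/n),\quad\text{where }\frac A{\sqrt{2\pi}}\approx1.2590.
\end{equation}
\end{theorem}

\begin{remark}
Equation~\eqref{eq:sharp} proves the conjecture. No other centring or scaling gives a better order. Indeed, if $\Phi(\alpha_n+\beta_ny)$ approximates $\Pr(Z_n\le y)$ to within $O(n^{-1/2})$, then $\alpha_n$ and $\beta_n-1$ are $O(n^{-1/2})$. The error is then $\phi(y)[n^{-1/2}(A-By^2)-\alpha_n-(\beta_n-1)y]+O(1/n)$, and $B\ne0$.
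\end{remark}

We deduce Theorem~\ref{thm:edgeworth} from an expansion with small \emph{relative} error. Since $M_n\ge1/(n+1)$, the natural range for $nM_n$ is $(1,\infty)$.

\begin{theorem}\label{thm:saddle}
There is a real-analytic $\Lambda:\R\to\R$ with $\Lambda''>0$, $\Lambda'(\R)=(1,\infty)$ and
\begin{equation}\label{eq:Lambda-taylor}
\Lambda(\theta)=2\theta+\tfrac14\sigma^2\theta^2+\tfrac16\kappa\theta^3+O(\theta^4),
\end{equation}
for which the following holds. For $u>1$ define $\theta=\theta(u)$ by $\Lambda'(\theta)=u$, and put
\[
I(u):=\theta-\frac{\Lambda(\theta)}u,\qquad
c_0(u):=\frac{\Lambda(\theta)}{\re^\theta(\re^\theta-1)\sqrt{u^3\Lambda''(\theta)}},\qquad c_0(2):=\frac1\sigma.
\]
There are real-analytic functions $c_1,c_2,\ldots$ such that, for every $k\in\ZP$, the density $\rho_n$ of $nM_n$ satisfies, uniformly for $u$ in compact subsets of $(1,\infty)$,
\begin{equation}\label{eq:saddle}
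\rho_n(u)=\sqrt{\frac n{2\pi}}\,\re^{-nI(u)}\biggl(\sum_{j=0}^k\frac{c_j(u)}{n^j}+O(n^{-k-1})\biggr).
\end{equation}
Moreover, $\Pr(nM_n>u)$ for fixed $u>2$, and $\Pr(nM_n\le u)$ for fixed $u\in(1,2)$, equal
\begin{equation}\label{eq:tails}
\frac{c_0(u)}{|I'(u)|\sqrt{2\pi n}}\,\re^{-nI(u)}\bigl(1+O(1/n)\bigr).
\end{equation}
\end{theorem}

Remark~\ref{rem:ode} identifies $\Lambda$ through a linear differential equation.

Next we drop the assumption that cuts are uniform. A \emph{splitting law} is the law of a random vector $V=(V_1,\ldots,V_b)\in[0,1)^b$ with $\sum_jV_j=1$, where $b\ge2$ is fixed. The longest piece (the leftmost, if there is a tie) is now divided in proportions given by an independent copy of $V$. Let
\begin{equation}\label{eq:P-def}
P_x:=\inf\{n\in\ZP:xM_n\le1\},\qquad\mu(x):=\Exp P_x,\quad\text{for }x\ge0.
\end{equation}

\begin{theorem}\label{thm:general}
Take any splitting law, any $a>0$ and any $\alpha\in[0,1/2)$. The following are equivalent.
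\begin{itemize}
\item[\rm(a)] There exists $\tau>0$ such that, as $n\to\infty$,
\begin{equation}\label{eq:general}
\sup_{y\in\R}\biggl|\Pr\biggl(\sqrt{\frac{n^3}{a\tau^2}}\Bigl(M_n-\frac an\Bigr)\le y\biggr)-\Phi(y)\biggr|=O(n^{\alpha-1/2}).
\end{equation}
\item[\rm(b)] As $x\to\infty$, $\mu(x)=ax+O(x^\alpha)$.
\end{itemize}
When these hold, $1/a=\Exp\sum_jV_j\log(1/V_j)$ and $\tau$ is given by~\eqref{eq:tau}.
\end{theorem}

No smoothness or non-degeneracy is assumed. For uniform cuts $\mu(x)=2x-1$ when $x>1$, so Proposition~\ref{prop:dw} is one instance of the case $\alpha=0$.

Our last result is again for uniform cuts. In~\cite{dw} the distance of $n^2m_n/2$ from the exponential law is bounded by $O(n^{-1/2}\log n)$, and the authors suspect that the power $n^{-1/2}$ is sharp. This turns out not to be so.

\begin{theorem}\label{thm:small}
As $n\to\infty$, uniformly in $y\ge0$,
\begin{equation}\label{eq:small}
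\Pr\Bigl(\frac{n^2m_n}2>y\Bigr)=\re^{-y}-\frac{\re^{-y}}n\Bigl[\bigl(4\log2-\tfrac12\bigr)y+4(1-\log2)y^2\Bigr]+o(1/n).
\end{equation}
\end{theorem}

\begin{remark}
So $n$ times the Kolmogorov distance converges, to approximately $1.378$. The simulations in~\cite{dw} use $10^4$ samples, for which sampling error alone gives a distance of about $0.009$. This would account for the slower decay seen there.
\end{remark}

\subsection{Notation and background}

Van Zwet~\cite{vz} and Lootgieter~\cite{loot} introduced the times~\eqref{eq:P-def} to prove Kakutani's conjecture that the cut points are equidistributed; $P_x$ is denoted by $N_{1/x}$ in~\cite{dw,pvz}. The law $nM_n\to2$, a.s., is in~\cite{loot,pyke}. Write $v(x):=\Var P_x$. We will use the following formulas from~\cite{loot,vz}; see also~\cite[p.~392]{pvz}.

\begin{proposition}[Lootgieter, 1977; van Zwet, 1978]\label{prop:known}
For uniform cuts, $\mu(x)=2x-1$ for $x>1$. Also $v(x)=2+2x+8x\log x-4x^2$ for $1<x\le2$, and $v(x)=\sigma^2x/2$ for $x\ge2$.
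\end{proposition}

We index the pieces that ever appear by the nodes $J$ of the infinite $b$-ary tree. The root has length $L_\varnothing=1$, and the length $L_J$ of each node is shared among its children according to an independent copy of $V$. Then $M_0\ge M_1\ge\cdots$ are the positive $L_J$ in decreasing order, and $P_x=\#\{J:xL_J>1\}$. Thus $P_x$ is the number of splits needed to reduce an interval of length $x$ to pieces of length at most~$1$. We have $P_x=0$ for $x\le1$, and
\begin{equation}\label{eq:rde}
P_x\overset d=1+\sum_{j=1}^bP^{(j)}_{xV_j},\quad\text{for }x>1,
\end{equation}
where the $P^{(j)}$ are copies of $P$, independent of each other and of $V$. Constants $c,C\in(0,\infty)$ may change from line to line, and may depend on the splitting law.

\subsection{Related fragmentation and branching processes}

The variable $P_x$ is the size of a random fragmentation tree, and also a total population size in a Crump--Mode--Jagers process~\cite{kingman}. Central limit theorems in these settings are in~\cite{si,jn,ikm,kkm}. They depend on the roots of $\chi(s)=1$, where
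\[
\chi(s):=\Exp\sum_{j=1}^bV_j^s,\quad\text{for }\Re s>0.
\]
The closest to Theorem~\ref{thm:general} is that of Janson \& Neininger~\cite{jn}. For absolutely continuous $V_j$, they prove asymptotic normality on the scale $\sqrt x$ when every root other than $1$ has real part below $1/2$. Combining their estimates of $\mu$ with Theorem~\ref{thm:general} gives rates.

\begin{corollary}\label{cor:roots}
\begin{itemize}
\item[\rm(i)] Suppose that each $V_j$ is absolutely continuous, and that the roots of $\chi(s)=1$ in $\Re s>0$ are simple. If the largest real part of a root other than $1$ is $\alpha\in(0,1/2)$, then~\eqref{eq:general} holds with this $\alpha$ and with no smaller one.
\item[\rm(ii)] Suppose that the longest piece is cut at $b-1$ independent uniform points. Then~\eqref{eq:general} holds with $\alpha=0$ if and only if $b\le13$.
\end{itemize}
\end{corollary}

Hwang~\cite{hwang} found a related change of convergence rate for random search trees. He centres at the exact mean, and the change occurs at a different point.

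\subsection{Inversion}

Results pass between $M_n$ and $P_x$ through the identity
\begin{equation}\label{eq:inversion}
\{M_n\le1/x\}=\{P_x\le n\},
\end{equation}
as in~\cite{pvz,dw}. In particular, Theorem~\ref{thm:general} will follow from the next result.

\begin{theorem}\label{thm:P}
In the setting of Theorem~\ref{thm:general}, condition {\rm(b)} holds if and only if, for some $\tau>0$,
\begin{equation}\label{eq:P-BE}
\sup_{y\in\R}\biggl|\Pr\Bigl(\frac{P_x-ax}{\tau\sqrt x}\le y\Bigr)-\Phi(y)\biggr|=O(x^{\alpha-1/2}),\quad\text{as }x\to\infty.
\end{equation}
\end{theorem}

\subsection{Outline of the proofs and further remarks}

\paragraph{Outline.}
The proofs use no result of~\cite{dw}. They fall into three parts.
\begin{itemize}
\item Sections~\ref{sec:moments} and~\ref{sec:general} treat general laws. At frequency $t$, we compare the characteristic function of $P_x$ with a Gaussian one only for $x\le t^{-2}$. Conservation of length then extends the comparison to all $x$.
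\item Section~\ref{sec:windows} shows that uniform cut points are the sliding-window minima of a Poisson process. This is a continuous version of the winnowing rule of~\cite{swa}. It lets us use a transfer operator, in the manner of Nagaev~\cite{nagaev} and of Ehrenborg, Kitaev \& Perry~\cite{ekp}. The classical saddle-point method then gives Theorems~\ref{thm:saddle} and~\ref{thm:edgeworth} in Section~\ref{sec:expansions}. A precursor is the result of~\cite[\S2]{pvz} that each cumulant of $P_x$ is eventually linear in $x$.
\item Section~\ref{sec:small} proves Theorem~\ref{thm:small} by a coupling with a process that makes no short pieces.
\end{itemize}

\paragraph{What is not proved.}
We do not claim that~\eqref{eq:saddle} is uniform as $u\to1$ or $u\to\infty$. For non-uniform laws with $\alpha=0$, we do not prove a lower bound matching~\eqref{eq:general}. The order in~\eqref{eq:P-BE} is optimal in that case, because $P_x$ is integer-valued.

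\section{Means, variances, and renewal bounds}\label{sec:moments}

In this section and the next, the splitting law is arbitrary.

\begin{lemma}\label{lem:exp}
There are $\eta_0>0$ and $C<\infty$ such that $\Exp\re^{\eta P_x}\le\re^{C\eta x}$ for all $x\ge0$ and $0\le\eta\le\eta_0$. In particular, $\mu(x)\le Cx$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/b]$ such that, with positive probability, at least two coordinates of $V$ are $\delta$ or more. Call such a split good. Start from an interval of length $x>1$. Splitting a piece longer than $1$ never decreases the number of pieces longer than $\delta$, and a good split increases it. This number starts at $1$ and stays below $x/\delta$. Hence $P_x$ is at most the time of the $\lfloor x/\delta\rfloor$th good split, which is a sum of $\lfloor x/\delta\rfloor$ independent geometric variables. This gives the bound for some $\eta=\eta_0$, and Jensen's inequality gives the rest.
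\end{proof}

Let $\nu$ be the mean measure of the points $1/L_J$, so that $\nu[0,x)=\mu(x)$. For a function $e\ge0$ vanishing on $[0,1]$, put
\[
\cU e(x):=\Exp\sum_Je(xL_J)=\int e(x/y)\,\nu(\mathrm dy).
\]

\begin{lemma}\label{lem:renewal}
Let $h,e\ge0$ be measurable, locally bounded, and zero on $[0,1]$.
\begin{itemize}
\item[\rm(i)] If $h(x)\le e(x)+\Exp\sum_jh(xV_j)$ for $x\le x_0$, then $h\le\cU e$ on $[0,x_0]$. The same holds with equality in both places.
\item[\rm(ii)] If $e(x)\le x^\gamma$, where $\gamma\ge0$ and $\gamma\ne1$, then $\cU e(x)\le C_\gamma x^{\max(1,\gamma)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), iterate $k$ times. The remainder is at most $\sup_{[0,x]}h$ times the expected number of nodes at depth $k$ with $xL_J>1$. This tends to $0$, since $\mu(x)<\infty$. For (ii), the expected number of nodes with $2^k<xL_J\le2^{k+1}$ is at most $Cx2^{-k}$, and is zero if $2^k\ge x$. Now sum over $k\ge0$.
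\end{proof}

Fix $a>0$ and let $r(x):=\mu(x)-ax$. Call $\gamma\ge0$ \emph{admissible} if $r(x)=O(x^\gamma)$ as $x\to\infty$. For $x>1$ put
\[
D_x:=1+\sum_j\mu(xV_j)-\mu(x)=1+\sum_jr(xV_j)-r(x),\qquad d(x):=\Exp D_x^2,
\]
and let $d=0$ on $[0,1]$. By~\eqref{eq:rde}, $\Exp D_x=0$ and
\begin{equation}\label{eq:var-rec}
v(x)=d(x)+\Exp\sum_jv(xV_j),\quad\text{so that }v=\cU d.
\end{equation}
If $\gamma$ is admissible, then $|D_x|\le Cx^\gamma$ and $d(x)\le Cx^{2\gamma}$.

\begin{lemma}\label{lem:variance}
Suppose that $\gamma<1/2$ is admissible. Then $1$ is the only root of $\chi(s)=1$ in $\Re s>\gamma$, and $a=-1/\chi'(1)$. Moreover, for $x\ge0$,
\begin{equation}\label{eq:tau}
v(x)=\tau^2x+O\bigl((1+x)^{1/2+\gamma}\bigr),\quad\text{where }\tau^2:=a\int_1^\infty\frac{d(u)}{u^2}\ud u\in(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
For $\Re s>1$,
\[
\frac1{s(1-\chi(s))}=\frac1s\Exp\sum_JL_J^s=\int_1^\infty\frac{\mu(x)}{x^{s+1}}\ud x=\frac a{s-1}+\int_1^\infty\frac{r(x)}{x^{s+1}}\ud x.
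\]
The last integral is analytic in $\Re s>\gamma$, which gives the first two claims.

Let $x\ge1$ and $d_k(u):=d(u)\1{2^k<u\le2^{k+1}}$. By~\eqref{eq:var-rec},
\[
v(x)-\tau^2x=\sum_{k\ge0}E_k,\quad\text{where }E_k:=\int_0^\infty d_k(x/y)\,\bigl(\nu(\mathrm dy)-a\ud y\bigr).
\]
The integrand vanishes for $y\ge x2^{-k}$, so $|E_k|\le Cx2^{(2\gamma-1)k}$. We use this bound when $2^k>\sqrt x$.

For $2^k\le\sqrt x$ we integrate by parts. On $(2^k,2^{k+1}]$, the function $u\mapsto D_u$ is a difference of monotone functions bounded by $C2^k$. Hence $d_k$ has total variation at most $C2^{(1+\gamma)k}$. The signed measure $\nu(\mathrm dy)-a\ud y$ has distribution function $r$, so it gives mass $O((x2^{-k})^\gamma)$ to every subinterval of $[0,x2^{-k}]$. Therefore $|E_k|\le C2^kx^\gamma$. Each of the two ranges of $k$ contributes $O(x^{1/2+\gamma})$.

Suppose finally that $\tau=0$. Then, a.s., $\sum_j\mu(xV_j)=\mu(x)-\1{x>1}$ for almost every $x$. Integrating against $x^{-s-1}$ shows that, a.s., $\sum_jV_j^s=\chi(s)$ for all $s>1$. So $\chi(s)=\sum_jp_j^s$ for finitely many constants $p_j\in(0,1)$. By Dirichlet's approximation theorem there are $t_k\to\infty$ with $p_j^{it_k}\to1$ for every $j$. Then $\chi(s+it_k)\to\chi(s)$ locally uniformly, and Hurwitz's theorem gives roots $1+it_k+o(1)$ of $\chi(s)=1$. This contradicts the first claim.
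\end{proof}

\section{Berry--Esseen bounds for general splitting laws}\label{sec:general}

We begin with a comparison of characteristic functions on short intervals.

\begin{lemma}\label{lem:short}
Suppose that $\gamma<1/2$ is admissible, $\beta\ge0$ and $\beta>2\gamma-1/2$. Then there is $C<\infty$ such that
\[
\bigl|\Exp\re^{it(P_x-\mu(x))}-\re^{-t^2v(x)/2}\bigr|\le C|t|^3x^{1+\beta},\quad\text{whenever }t^2x\le1.
\]
\end{lemma}

\begin{proof}
Fix $t$ and call the left-hand side $h(x)$. It vanishes for $x\le1$. For $1<x\le t^{-2}$, put
\[
W_x:=\sum_jv(xV_j)-v(x),\qquad\zeta:=itD_x-\tfrac12t^2W_x.
\]
Condition on $V$ in~\eqref{eq:rde}, and replace the $b$ centred characteristic functions one at a time by $\re^{-t^2v(xV_j)/2}$. All factors have modulus at most $1$, so
\[
h(x)\le\Exp\sum_jh(xV_j)+|\Exp\re^\zeta-1|.
\]
By~\eqref{eq:var-rec} and~\eqref{eq:tau}, $\Exp W_x=-d(x)$ and $|W_x|\le Cx^{1/2+\gamma}$. Since $|t|\sqrt x\le1$, we get $|\zeta|\le C|t|x^\gamma\le C$ and
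\[
\Exp\zeta=\tfrac12t^2d(x),\qquad\Exp\zeta^2=-t^2d(x)+O(|t|^3x^{1/2+2\gamma}).
\]
As $3\gamma\le1/2+2\gamma$, Taylor's theorem gives $|\Exp\re^\zeta-1|\le C|t|^3x^{1/2+2\gamma}$. Now apply Lemma~\ref{lem:renewal}, with exponent $1/2+2\gamma<1$ if $\beta=0$, and with exponent $1+\beta$ if $\beta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
\emph{Sufficiency.} Suppose that $\alpha$ is admissible, and take $\tau$ from~\eqref{eq:tau}. For $0<|t|\le1$ define
\[
h_t(x):=\re^{\tau^2t^2x/2}\,\Exp\exp\Bigl\{it\Bigl(P_x+\frac1{b-1}-ax\Bigr)\Bigr\}.
\]
By~\eqref{eq:tau} and Lemma~\ref{lem:short} with $\beta=\gamma=\alpha$, for $0\le x\le t^{-2}$,
\begin{equation}\label{eq:h-short}
|h_t(x)-1|\le C\bigl(|t|(1+x)^\alpha+t^2(1+x)^{1/2+\alpha}+|t|^3x^{1+\alpha}\bigr)\le C|t|(1+x)^\alpha.
\end{equation}
In particular, $|h_t-1|\le\eta:=C|t|^{1-2\alpha}$ on $[0,t^{-2}]$.

For $x>t^{-2}$, split an interval of length $x$ until no piece is longer than $t^{-2}$. This takes $K:=P_{t^2x}\ge1$ splits. It leaves $1+(b-1)K\le bK$ pieces, counting those of length zero, whose lengths $\ell_i$ sum to $x$. Given these, the pieces evolve independently, and
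\[
P_x+\frac1{b-1}-ax=\sum_i\Bigl(P^{(i)}_{\ell_i}+\frac1{b-1}-a\ell_i\Bigr).
\]
Hence $h_t(x)=\Exp\prod_ih_t(\ell_i)$. Note that $\eta\to0$ as $t\to0$, and that $\eta\le C|t|x^\alpha$. So, by Lemma~\ref{lem:exp}, there is $t_0>0$ such that for $|t|\le t_0$,
\[
|h_t(x)-1|\le\Exp(1+\eta)^{bK}-1\le\re^{C\eta t^2x}-1\le C\eta t^2x\,\re^{\tau^2t^2x/8}\le C|t|x^\alpha\re^{\tau^2t^2x/4}.
\]
By~\eqref{eq:h-short}, the last bound holds for all $x\ge1$. Esseen's smoothing inequality~\cite[\S XVI.3]{feller} now bounds the Kolmogorov distance between $P_x+\frac1{b-1}-ax$ and $\mathcal N(0,\tau^2x)$ by
\[
\int_{-t_0}^{t_0}\re^{-\tau^2t^2x/2}\,\frac{|h_t(x)-1|}{|t|}\ud t+\frac C{t_0\tau\sqrt x}\le Cx^{\alpha-1/2}.
\]
Removing the shift $\frac1{b-1}$ costs $O(x^{-1/2})$, and~\eqref{eq:P-BE} follows.

\emph{Necessity.} Assume~\eqref{eq:P-BE}, and put $\delta:=1/2-\alpha$ and $Y:=(P_x-ax)/\sqrt x$. By Lemma~\ref{lem:exp}, the exponent $1$ is admissible. We lower it in two stages.

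Suppose that $\gamma>1/2$ is admissible. By~\eqref{eq:var-rec} and Lemma~\ref{lem:renewal}, $\Exp Y^2=O(x^{2\gamma-1})$. By~\eqref{eq:P-BE}, $\Pr(|Y|>\log x)=O(x^{-\delta})$, and $\max(-\log x,\min(Y,\log x))$ has mean $O(x^{-\delta}\log x)$. The Cauchy--Schwarz inequality gives
\[
|r(x)|=\sqrt x\,|\Exp Y|\le Cx^{1/2-\delta}\log x+Cx^{\gamma-\delta/2}.
\]
So $\gamma-\delta/2$ is admissible. Repeating this, we find that some $\gamma<1/2$ is admissible.

Now suppose that $\gamma\in(\alpha,1/2)$ is admissible, and define $\beta$ by $\frac12-\beta=\min\{\delta,\frac32(\frac12-\gamma)\}$. Then $\beta\ge\alpha$ and $\beta>2\gamma-1/2$. Consider
\[
\psi(y):=\int_0^1\frac{1-s}s\sin(sy)\ud s,\quad\text{for which }\psi'(y)=\frac{1-\cos y}{y^2}.
\]
Since $\psi$ is odd and of bounded variation, \eqref{eq:P-BE} gives $\Exp\psi(Y)=O(x^{\alpha-1/2})$. On the other hand, Lemma~\ref{lem:short} with $t=s/\sqrt x$ gives
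\[
\Exp\psi(Y)=\int_0^1\frac{1-s}s\sin\Bigl(\frac{s\,r(x)}{\sqrt x}\Bigr)\re^{-s^2v(x)/(2x)}\ud s+O(x^{\beta-1/2}).
\]
Here $r(x)/\sqrt x\to0$ and $v(x)/x$ is bounded. So, for large $x$, the integral has modulus at least $c|r(x)|/\sqrt x$. Hence $\beta$ is admissible. After finitely many repetitions we reach $\beta=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In view of Theorem~\ref{thm:P} and Lemma~\ref{lem:variance}, it suffices to show that \eqref{eq:general} and~\eqref{eq:P-BE} are equivalent. They approximate the probability of the event~\eqref{eq:inversion} by $\Phi(y)$ and $\Phi(y')$ respectively, where
\[
y':=\frac{n-ax}{\tau\sqrt x},\qquad y:=y'\sqrt{\frac n{ax}}=y'\Bigl(1+\frac{\tau y'}{a\sqrt x}\Bigr)^{1/2}.
\]
In the region $1/2\le n/(ax)\le2$, the mean value theorem gives
\[
|\Phi(y)-\Phi(y')|\le Cx^{-1/2}(y')^2\re^{-(y')^2/4}\le Cx^{-1/2}.
\]
So the two bounds are equivalent in this region. For fixed $x$, $\Phi(y')$ changes by $O(x^{-1/2})$ between consecutive integers $n$, so nothing is lost by taking $n$ to be an integer. At the edges of the region, $\Phi(y)$ and $\Phi(y')$ are exponentially close to $0$ or $1$. Each bound therefore extends to the whole line by monotonicity of distribution functions.
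\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
We use Theorems~3.1(ii) and~3.4(i) of~\cite{jn}, which concern $\mu(x+)$. Under the hypotheses of (i), and for $0<\delta<\delta'<1$, the first states that
\[
\mu(x+)=\sum_\lambda\frac{x^\lambda}{-\lambda\chi'(\lambda)}+O(x^{\delta'}),
\]
where the sum is over the finitely many roots with $\Re\lambda>\delta$. So $\alpha$ is admissible, and by Lemma~\ref{lem:variance} no smaller exponent is.

The second states that if $\chi$ is rational and all roots in $\mathbb C$ are simple, then the sum over all roots differs from $\mu(x+)$ by a constant, for $x\ge1$. In (ii), $\chi(s)=b!/((s+1)\cdots(s+b-1))$. Here it is known that the roots are simple, and that a root other than $1$ has positive real part if and only if $b\ge14$; see~\cite[Ch.~3]{mahmoud} and~\cite[Remark~2]{clp}. Now apply Lemma~\ref{lem:variance} and Theorem~\ref{thm:general}.
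\end{proof}

\section{Sliding windows and generating functions}\label{sec:windows}

From now on cuts are uniform, so $V=(U,1-U)$ with $U$ uniform on $[0,1]$.

\subsection{A local description of the cut points}

Let $\Pi$ be a unit-rate Poisson process on $(0,\infty)^2$, with coordinates read as position and arrival time. Let $\omega_i$ be the part of $\Pi$ with positions in $[i,i+1)$, translated back by $i$. The $\omega_i$ are i.i.d. For $s\in(0,1]$, let $Y_s(\omega_0,\omega_1)$ be the number of times that the earliest point with position in the window $(y,y+1)$ changes as $y$ runs from $0$ to $s$.

\begin{lemma}\label{lem:windows}
For $m\in\ZP$ and $s\in(0,1]$,
\begin{equation}\label{eq:windows}
P_{m+1+s}\overset d=1+\sum_{i=0}^{m-1}Y_1(\omega_i,\omega_{i+1})+Y_s(\omega_m,\omega_{m+1}).
\end{equation}
Moreover $0\le Y_s\le Y_1$, and all exponential moments of $Y_1$ are finite.
\end{lemma}

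\begin{proof}
Let $x=m+1+s$. Take the points with position in $(0,x)$ in order of arrival, and cut at a point if it falls in a piece longer than $1$. Each such piece is cut uniformly and independently, so the number of cuts has the law of $P_x$.

We claim that, a.s., a point is used if and only if it is the earliest in some unit window inside $(0,x)$. An unused point lies in a piece of length at most $1$, and that piece is never altered. So a used point is the earliest in the piece that it cuts, and hence in some unit window. Conversely, the earliest point of a window falls in a piece containing that window, and a.s.\ no piece has length exactly $1$.

The set of $y$ for which a given point is the earliest in $(y,y+1)$ is an interval. Hence the number of cuts is one more than the number of changes as $y$ runs over $[0,x-1]$. Almost surely no change occurs at a prescribed $y$, and~\eqref{eq:windows} follows.

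In particular $Y_1\overset d=P_2-1$. The nodes with $L_J>1/2$ form a path from the root, and at depth $k$ the variable $\log(1/L_J)$ is a sum of $k$ independent standard exponentials. Therefore $\Pr(Y_1\ge k)\le2^k(\log2)^k/k!$.
\end{proof}

By H\"older's inequality, $f(x,w):=\Exp\re^{w(P_x+1)}$ is an entire function of $w$. It equals $\re^w$ for $x\le1$. By~\eqref{eq:rde},
\begin{equation}\label{eq:conv}
xf(x,w)=\int_0^xf(y,w)f(x-y,w)\ud y,\quad\text{for }x>1.
\end{equation}
Thus $f(\cdot,w)$ is continuous on $(1,\infty)$, and so is $x\mapsto\Pr(P_x=k)$ for each $k$.

\begin{lemma}\label{lem:spectral}
There is a real-analytic function $\Lambda:\R\to\R$ with the following property. For each $\theta\in\R$ there are $\delta>0$ and a complex disc centred at $\theta$ such that, uniformly for $w$ in the disc and $x\ge0$,
\begin{equation}\label{eq:spectral}
f(x,w)=\re^{x\Lambda(w)}\bigl(1+O(\re^{-\delta x})\bigr).
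\end{equation}
\end{lemma}

\begin{proof}
On $L^2$ of the law of $\omega_0$, let $K_w$ be the integral operator with kernel $\re^{wY_1(\omega,\omega')}$. By Lemma~\ref{lem:windows}, $K_w$ is Hilbert--Schmidt and entire in $w$, and
\[
f(m+1+s,w)=\re^{2w}\Exp\bigl[(K_w^m\psi_{w,s})(\omega_0)\bigr],\quad\text{where }\psi_{w,s}(\omega):=\Exp\re^{wY_s(\omega,\omega_1)}.
\]
The functions $\psi_{w,s}$ are analytic in $w$, and bounded in $L^2$ uniformly in $s$ and locally uniformly in $w$.

For real $\theta$ the kernel is strictly positive. By Jentzsch's theorem~\cite[Thm.~V.6.6]{schaefer}, applied to $K_\theta$ and its adjoint, the spectral radius $\re^{\Lambda(\theta)}>0$ is a simple eigenvalue with strictly positive left and right eigenfunctions, and every other eigenvalue has smaller modulus. This eigenvalue and its rank-one projection extend analytically to a disc about $\theta$, on which the spectral gap persists~\cite[\S VII.1.3]{kato}. On that disc we obtain
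\[
f(x,w)=\re^{x\Lambda(w)}\bigl(\varpi_w(x)+O(\re^{-\delta x})\bigr).
\]
Here $\varpi_w(x)$ is bounded, $1$-periodic in $x$, analytic in $w$, and strictly positive for real $w$.

Substitute this in~\eqref{eq:conv}, and let $x\to\infty$ with fixed fractional part. This gives
\[
\varpi_w(x)=\int_0^1\varpi_w(y)\varpi_w(x-y)\ud y,\quad\text{for every }x.
\]
So each Fourier coefficient of $\varpi_w$ is $0$ or $1$. For real $w$, positivity shows that the zeroth coefficient is $1$ and that all the others have smaller modulus, and hence vanish. The last display then gives $\varpi_w(x)=1$ for every $x$. By analyticity, this holds throughout the disc.
\end{proof}

Taking logarithms in~\eqref{eq:spectral} and using Cauchy's estimates, the $k$th cumulant of $P_x+1$ is $x\Lambda^{(k)}(0)+o(1)$. So~\eqref{eq:Lambda-taylor} follows from Proposition~\ref{prop:known} and Lemma~\ref{lem:kappa} in the appendix.

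\begin{remark}\label{rem:ode}
Let $z=\re^\theta$, let $F(s):=\int_0^\infty\re^{-sx}f(x,\theta)\ud x$ for $s>\Lambda(\theta)$, and let $h(s):=\int_0^1x\re^{-sx}\ud x$. Equation~\eqref{eq:conv} becomes $-F'=F^2+z(1-z)h$. Hence $\Psi:=\exp\int F$ solves
\[
\Psi''+z(1-z)h\Psi=0,
\]
and can be normalized so that $\Psi(s)=s^z(1+O(\re^{-s}))$ as $s\to\infty$. By~\eqref{eq:spectral}, $F$ has a simple pole of residue $1$ at $\Lambda(\theta)$. So $\Lambda(\theta)$ is the largest real zero of this solution.
\end{remark}

\subsection{Aperiodicity and smoothness}

We first note that
\begin{equation}\label{eq:support}
\Pr(P_x+1=k)>0,\quad\text{for all }x\ge2\text{ and all integers }k>x.
\end{equation}
To see this, choose $\ell\in(1/2,1)$ so close to $1$ that $\ell':=(x-2\ell)/(k-2)\in(0,1)$. With positive probability, each of the first $k-2$ cuts removes a piece of length close to $\ell'$, and the next cut nearly halves the remainder.

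\begin{lemma}\label{lem:aperiodic}
For each compact $\Theta\subset\R$ there is $c>0$ such that
\begin{equation}\label{eq:aperiodic}
|f(x,\theta+it)|\le f(x,\theta)\re^{-ct^2x},\quad\text{for }\theta\in\Theta,\ |t|\le\pi,\ x\ge2.
\end{equation}
Moreover, $\Lambda''>0$ and $\Lambda'(\R)=(1,\infty)$.
\end{lemma}

\begin{proof}
Let $t\ne0$ and $q(x):=|f(x,\theta+it)|/f(x,\theta)\le1$. By~\eqref{eq:conv}, for $x>1$,
\[
q(x)\le\int_0^xq(y)q(x-y)\,\lambda_x(\mathrm dy),\quad\text{where }\lambda_x(\mathrm dy):=\frac{f(y,\theta)f(x-y,\theta)}{xf(x,\theta)}\ud y.
\]
By~\eqref{eq:spectral}, the probability measure $\lambda_x$ has density $O(1/x)$, uniformly in $\theta\in\Theta$. Choose $x_0\ge4$ with $\lambda_x[2,x-2]\ge0.9$ for all $x\ge x_0$.

Let $H(x):=(x+2)\1{x\ge2}$. We show that $q\le\re^{-\eps H}$, where $\eps=ct^2\le1$ and $c$ is small. For $x\in[2,x_0]$ and $\theta\in\Theta$, the $\theta$-tilted law of $P_x$ gives mass at least some $p>0$ to each of two consecutive integers, by~\eqref{eq:support} and continuity. So $q(x)^2\le1-2p^2(1-\cos t)$, and the bound holds on $[0,x_0]$.

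Suppose that the bound fails somewhere, and let $x\ge x_0$ be the infimum of the points of failure. The quantity $H(y)+H(x-y)-H(x)$ equals $2$ for $y\in[2,x-2]$, and is at least $-2$ otherwise. Hence
\[
q(x)\le\re^{-\eps H(x)}\bigl(0.9\,\re^{-2\eps}+0.1\,\re^{2\eps}\bigr)<\re^{-\eps H(x)}.
\]
By continuity this contradicts the choice of $x$, and~\eqref{eq:aperiodic} is proved. Letting $x\to\infty$ gives $\Re\Lambda(\theta+it)\le\Lambda(\theta)-ct^2$ for small $t$, so $\Lambda''>0$.

Since $P_x+1\ge x$, the function $\Lambda(\theta)-\theta$ is non-decreasing, and hence $\Lambda'>1$. For the rest, let $f_*(s):=\inf_{|x-s|\le1/2}f(x,\theta)$, for $s\ge3$. From~\eqref{eq:conv} we get $f_*(2s)\ge f_*(s)^2/(5s)$. Thus $f_*(s)/(10s)$ is at least squared when $s$ is doubled, and iteration gives
\[
s\Lambda(\theta)\ge\log\bigl(f_*(s)/(10s)\bigr).
\]
For an integer $k>s+1/2$, \eqref{eq:support} now gives $\Lambda(\theta)\ge k\theta/s-C_{k,s}$ for all $\theta\in\R$. So $k/s$ lies in the closure of $\Lambda'(\R)$. These ratios are dense in $(1,\infty)$.
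\end{proof}

\begin{lemma}\label{lem:derivative}
The function $f(\cdot,w)$ is Lipschitz on bounded subsets of $(1,\infty)$, locally uniformly in $w$. For $x>2$, the derivative $\partial_xf(x,w)$ exists and is entire in $w$. For $w$ in a disc from Lemma~\ref{lem:spectral}, and for $\theta,t$ as in~\eqref{eq:aperiodic}, we have respectively
\begin{align}
\partial_xf(x,w)&=\re^{x\Lambda(w)}\bigl(\Lambda(w)+O(\re^{-\delta x/2})\bigr),\label{eq:der-near}\\
|\partial_xf(x,\theta+it)|&\le Cx^C\re^{x(\Lambda(\theta)-ct^2)}.\label{eq:der-far}
\end{align}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:series}
f(x,w)=\re^w+(\re^w-1)\sum_{n\ge0}\re^{(n+1)w}\Pr(P_x>n).
\end{equation}
Each $\Pr(P_x>n)$ is monotone in $x$, so $f=f(\cdot,w)$ has locally bounded variation, locally uniformly in $w$. Extend functions by zero to $x<0$. The convolution $f*f$ is then absolutely continuous, with locally bounded derivative $f*\mathrm df$. By~\eqref{eq:conv}, this gives the Lipschitz property.

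It follows that $\mathrm df$ consists of atoms at $0$ and $1$ and a locally bounded density. So $f*\mathrm df$ is continuous for $x>2$, and $f$ is continuously differentiable there. Vitali's theorem, applied to difference quotients, shows that $\partial_xf$ is entire in $w$.

For $\lambda\in\mathbb C$ and $\iota\in\{0,1\}$, let $g(x):=\re^{-\lambda x}f(x,w)-\iota$ for $x\ge0$. By~\eqref{eq:conv}, $xg=2\iota\int_0^xg+g*g$ for $x>1$. Therefore
\[
xg'=(2\iota-1)g+g*\mathrm dg,\quad\text{for }x>1,\ x\ne2.
\]
Suppose that $|g(x)|\le C\re^{-\delta x}$ for all $x\ge0$, where $\delta\ge0$. Then $G(x):=\re^{\delta x}|g'(x)|$ satisfies $xG(x)\le C+C\int_1^xG$, and Gronwall's inequality gives $G(x)\le Cx^C$. Taking $(\lambda,\iota)=(\Lambda(w),1)$ and using~\eqref{eq:spectral} proves~\eqref{eq:der-near}. Taking $(\lambda,\iota)=(\Lambda(\theta)-ct^2,0)$ and $\delta=0$, and using~\eqref{eq:aperiodic}, proves~\eqref{eq:der-far}.
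\end{proof}

\section{Completing the proofs for the largest gap}\label{sec:expansions}

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
The properties of $\Lambda$ were established in Section~\ref{sec:windows}. Let $X_n:=1/M_n$. For $n\in\N$ we have $X_n>1$, and $\Pr(X_n<x)=\Pr(P_x>n)$ by~\eqref{eq:inversion}. Extract this coefficient from~\eqref{eq:series} and differentiate, using Lemma~\ref{lem:derivative}. We find that $X_n$ has a density $p_n$, and that for $x>2$ and any real $\theta$,
\begin{equation}\label{eq:density}
p_n(x)=\frac1{2\pi}\int_{-\pi}^\pi\frac{\partial_xf(x,w)}{\re^w-1}\,\re^{-(n+1)w}\ud t,\quad\text{where }w=\theta+it.
\end{equation}
The singularity at $w=0$ is removable.

Let $u$ range over a compact interval in $(1,\infty)$ containing $2$, and take $x=n/u$ and $\theta=\theta(u)$. By compactness there is $\eta>0$ such that~\eqref{eq:der-near} holds uniformly within distance $2\eta$ of these values of $\theta$. Its error term is analytic and vanishes at $w=0$. By the maximum principle, for $|t|\le\eta$ it remains exponentially small after division by $\re^w-1$. Using~\eqref{eq:der-far} for $\eta\le|t|\le\pi$, we obtain
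\[
p_n(x)=\re^{-nI(u)}\biggl(\frac1{2\pi}\int_{-\eta}^\eta R(\theta+it)\,\re^{x(\Lambda(\theta+it)-\Lambda(\theta)-itu)}\ud t+O(\re^{-cn})\biggr),
\]
where $R(w):=\Lambda(w)/(\re^w(\re^w-1))$ is analytic.

The exponent in the integral is $-\frac12x\Lambda''(\theta)t^2+O(x|t|^3)$. So, if $\eta$ is small, the range $|t|>x^{-2/5}$ contributes $O(\exp(-cx^{1/5}))$. On the remaining range put $t=s/\sqrt x$, and expand by Taylor's theorem. The integrand becomes
\[
\re^{-\Lambda''(\theta)s^2/2}\biggl(\sum_{j=0}^{2k+1}x^{-j/2}R_j(s,\theta)+O\bigl(x^{-k-1}(1+|s|)^C\bigr)\biggr).
\]
Here $R_0=R(\theta)$, and $R_j$ is a polynomial in $s$, of the same parity as $j$, whose coefficients are analytic in $\theta$. The odd terms integrate to zero. Since $\rho_n(u)=nu^{-2}p_n(n/u)$, we get~\eqref{eq:saddle} with the stated $c_0$.

Differentiation gives $I'(u)=\Lambda(\theta)/u^2$, which has the sign of $u-2$. Markov's inequality for $\re^{\theta P_x}$, together with~\eqref{eq:spectral}, gives, locally uniformly in $u$,
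\begin{equation}\label{eq:chernoff}
\Pr(nM_n>u)\le C\re^{-nI(u)}\ \text{ if }u\ge2,\qquad\Pr(nM_n\le u)\le C\re^{-nI(u)}\ \text{ if }1<u\le2.
\end{equation}
To obtain~\eqref{eq:tails}, integrate~\eqref{eq:saddle} by parts over $[u,u+1]$ if $u>2$, or over $[(1+u)/2,u]$ if $u<2$. By~\eqref{eq:chernoff}, the rest of the tail is exponentially smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edgeworth}]
By~\eqref{eq:Lambda-taylor}, $\theta(2)=0$, $\theta'(2)=2/\sigma^2$ and $\theta''(2)=-8\kappa/\sigma^6$. Hence $I(2)=I'(2)=0$, and
\[
I''(2)=\frac1{\sigma^2},\qquad I'''(2)=-\frac3{2\sigma^2}-\frac{4\kappa}{\sigma^6},\qquad\frac{c_0'(2)}{c_0(2)}=-\frac12-\frac3{\sigma^2}-\frac{2\kappa}{\sigma^4}.
\]
Now $g_n(y)=\sigma n^{-1/2}\rho_n(2+\sigma y/\sqrt n)$. Expand $I$ and the $c_j$ about $2$ in~\eqref{eq:saddle}. For $|y|\le\log n$ this gives
\[
g_n(y)=\phi(y)\biggl(1+\sum_{j=1}^k\frac{Q_j(y)}{n^{j/2}}+O\bigl(n^{-(k+1)/2}(1+|y|)^C\bigr)\biggr),
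\]
where the $Q_j$ are polynomials and
\[
Q_1(y)=\sigma\frac{c_0'(2)}{c_0(2)}\,y-\frac{\sigma^3I'''(2)}6\,y^3=By^3-(A+2B)y.
\]
By~\eqref{eq:chernoff}, $\Pr(|Z_n|>\log n)\le C\exp(-c\log^2n)$, while $|Z_n|\le Cn^{3/2}$ always. So the range $|y|>\log n$ contributes less than any power of $n$ to~\eqref{eq:edgeworth}, which is therefore proved.

Finally, $Q_1\phi$ is the derivative of $(A-By^2)\phi(y)$. The critical values of this function are $A\phi(0)$ and $-2B\phi(\sqrt{2+A/B})$. Since $A>2B>0$, we obtain~\eqref{eq:sharp}.
\end{proof}

\section{The exact rate for the smallest gap}\label{sec:small}

We first need the moments of $S_n:=\sum_{j=0}^{n-1}X_j$, where $X_j=1/M_j$ as above.

\begin{lemma}\label{lem:S}
Let $\Xi_n:=4S_n/n^2-1$. Then $\|\Xi_n\|_3=O(n^{-1/2})$, and
\[
n\Exp\Xi_n\to4\log2-\tfrac12,\qquad n\Exp\Xi_n^2\to8\log2-\tfrac{16}3.
\]
\end{lemma}

\begin{proof}
We have $X_n=\frac n2(1+\sigma Z_n/(2\sqrt n))^{-1}$, and the expression in brackets is at least $1/4$. By Theorem~\ref{thm:edgeworth}, each moment of $Z_n$ is bounded, $\Exp Z_n^2\to1$, and $\sqrt n\Exp Z_n\to B-A=\sigma/4-3/\sigma$. Hence
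\[
\|X_n-n/2\|_4=O(\sqrt n),\qquad\Exp X_n=\frac n2+\frac34+\frac{\sigma^2}{16}+o(1).
\]
Summation gives the first two claims, since $2+\sigma^2/4=4\log2-\frac12$.

For the third, let $\bar P_x:=x^{-1}\int_0^xP_y\ud y=\sum_J(1-1/(xL_J))^+$, which has mean $(x-1)^+$. As in~\eqref{eq:var-rec}, $\Var\bar P_x=\cU\bar d(x)$, where for $u>1$,
\[
\bar d(u):=\Var\bigl[(1-uU)^++(1-u(1-U))^+\bigr]=\frac{2+((2-u)^+)^3}{3u}-\frac1{u^2}.
\]
By Proposition~\ref{prop:known}, $\nu$ has a unit atom at $1$ and density $2$ on $(1,\infty)$. So
\[
x^{-1}\Var\bar P_x\to2\int_1^\infty\bar d(u)u^{-2}\ud u=4\log2-\tfrac83.
\]
Next, by~\eqref{eq:inversion},
\[
S_n=\int_0^{X_n}(n-P_x)\ud x=\frac{n^2}2-\frac n2\bar P_{n/2}+\int_{n/2}^{X_n}(n-P_x)\ud x.
\]
The last integral has modulus at most $|X_n-n/2|\,|n-P_{n/2}|$. This is $O(n)$ in $L^2$, because the cumulants of $P_x$ are $O(x)$. Hence $\Exp(S_n-n^2/4)^2\sim(4\log2-\frac83)n^3/8$, as required.
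\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By monotonicity, it suffices to treat $0<y\le2\log n$. All estimates below are uniform in this range. Put $\eps:=2y/n^2$, and take $n$ so large that $\eps\le1/(4n)$.

\emph{The coupling.} Write $J^-$ for the parent of $J$, and $U_J:=L_J/L_{J^-}$. Define new lengths by
\[
\tilde L_\varnothing:=1,\qquad\tilde L_J:=\eps+U_J(\tilde L_{J^-}-2\eps).
\]
For a piece longer than $2\eps$, this is a uniform cut conditioned to leave both parts longer than $\eps$. If $\tilde L_J\le2\eps$, then all descendants of $J$ have values at most $\eps$, and they play no role.

Let $T$ and $\tilde T$ be the sets of $n$ nodes with the largest values of $L$ and of $\tilde L$, respectively. These are the first $n$ nodes to be split in the two processes, and the values in question are at least $1/n$. A uniform cut of a piece of length $\ell>2\eps$ leaves both parts longer than $\eps$ with probability $1-2\eps/\ell$. Conditioning one step at a time, we get
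\begin{equation}\label{eq:product}
\Pr(m_n>\eps)=\Exp\prod_{J\in\tilde T}\bigl(1-2\eps/\tilde L_J\bigr).
\end{equation}

Write $\tilde L_J=L_J+\eps\Delta_J$. Then $\Delta_\varnothing=0$, and for $J\ne\varnothing$ induction gives
\[
\Delta_J=1-2L_J-\sum_{J'}L_J/L_{J'}\le1,
\]
where the sum is over the nodes strictly between the root and $J$. The mean number of lines of descent with successive lengths in $\mathrm d\ell_1,\ldots,\mathrm d\ell_k,\mathrm d\ell$ is $2\ud\ell\prod_i(2\ud\ell_i/\ell_i)$. So the non-root lengths have intensity $2\ell^{-2}\ud\ell$, and given $L_J=\ell$, the $L_{J'}$ form a Poisson process of intensity $2\ud s/s$ on $(\ell,1)$. Under this law $\Delta_J$ has mean $-1$ and variance $1-\ell^2$. Thus, for bounded $g\ge0$ vanishing near $0$,
\begin{equation}\label{eq:many}
\Exp\sum_J\Delta_Jg(L_J)=-2\int_0^1\frac{g(\ell)}{\ell^2}\ud\ell,\qquad\Exp\sum_J\Delta_J^2g(L_J)\le4\int_0^1\frac{g(\ell)}{\ell^2}\ud\ell.
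\end{equation}

\emph{Comparing the sets of nodes.} Let $T_0:=\{J:L_J>2/n\}$ and $\tilde T_0:=\{J:\tilde L_J>2/n\}$. Since $\Delta_J\le1$, the sets $T,\tilde T,T_0,\tilde T_0$ all lie in $T_*:=\{J:L_J>1/(2n)\}$. By~\eqref{eq:many}, $\Sigma:=\sum_{J\in T_*}\Delta_J^2$ has mean $O(n)$.

If $J\in T_0\triangle\tilde T_0$, then either $|L_J-2/n|\le n^{-3/2}$ or $\eps|\Delta_J|\ge n^{-3/2}$. Hence $\Exp|T_0\triangle\tilde T_0|\le C\sqrt n+\eps^2n^3\Exp\Sigma=O(\sqrt n)$. Also $|T\triangle T_0|=|n-P_{n/2}|$ and $|\tilde T\triangle\tilde T_0|=\bigl|n-|\tilde T_0|\bigr|$, as each pair of sets is nested. It follows that
\begin{equation}\label{eq:sets}
\Exp|T\triangle T_0|+\Exp|\tilde T\triangle T_0|=O(\sqrt n).
\end{equation}

\emph{Comparing the sums.} Let $\psi(\ell):=1/\max(\ell,1/n)$, which is non-increasing and $n^2$-Lipschitz. Put $\xi_J:=\psi(\tilde L_J)-\psi(L_J)$ and $\tilde S_n:=\sum_{J\in\tilde T}1/\tilde L_J$. Among sets of $n$ nodes, $T$ minimizes $\sum\psi(L_J)$ and $\tilde T$ minimizes $\sum\psi(\tilde L_J)$. Therefore
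\begin{equation}\label{eq:sandwich}
\sum_{J\in\tilde T}\xi_J\le\tilde S_n-S_n\le\sum_{J\in T}\xi_J.
\end{equation}
For any $T'\subseteq T_*$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\sum_{J\in T'}|\xi_J|\le\eps n^2(|T'|\,\Sigma)^{1/2}.
\end{equation}
So $\|\tilde S_n-S_n\|_2=O(\eps n^3)$. By~\eqref{eq:sets} and~\eqref{eq:cs}, replacing $T$ or $\tilde T$ by $T_0$ in~\eqref{eq:sandwich} changes the mean by $o(\eps n^3)$. For $J\in T_0$ we have $\xi_J=-\eps\Delta_J/L_J^2+O(\eps^2n^3\Delta_J^2)$. Hence~\eqref{eq:many} gives
\[
\Exp(\tilde S_n-S_n)=2\eps\int_{2/n}^1\ell^{-4}\ud\ell+o(\eps n^3)=\bigl(\tfrac1{12}+o(1)\bigr)\eps n^3.
\]
Similarly, since $\psi\le n$, \eqref{eq:sets} and~\eqref{eq:cs} give
\[
\Exp\sum_{J\in\tilde T}\tilde L_J^{-2}=\Exp\sum_{J\in T_0}L_J^{-2}+o(n^3)=\bigl(\tfrac1{12}+o(1)\bigr)n^3.
\]

\emph{Conclusion.} Write the product in~\eqref{eq:product} as $\exp(-2\eps S_n-\zeta)$, so that
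\[
\zeta=2\eps(\tilde S_n-S_n)+2\eps^2\sum_{J\in\tilde T}\tilde L_J^{-2}+O(\eps^3n^4).
\]
We have shown that $\Exp\zeta=(\frac43+o(1))y^2/n$ and $\|\zeta\|_2=O(y^2/n)$. Also $2\eps S_n=y+y\Xi_n$. The numbers $y$, $y+y\Xi_n$ and $y+y\Xi_n+\zeta$ are all non-negative, so Taylor's theorem gives
\[
\Pr(m_n>\eps)=\re^{-y}\Exp\bigl(1-y\Xi_n+\tfrac12y^2\Xi_n^2-\zeta\bigr)+O\bigl(\Exp|y\Xi_n|^3+\Exp|y\Xi_n\zeta|+\Exp\zeta^2\bigr).
\]
By Lemma~\ref{lem:S}, the error term is $O(n^{-3/2}\log^3n)$, and the main term is
\[
\re^{-y}\Bigl(1-\bigl(4\log2-\tfrac12+o(1)\bigr)\frac yn+\bigl(4\log2-\tfrac83-\tfrac43+o(1)\bigr)\frac{y^2}n\Bigr).
\]
This proves~\eqref{eq:small}.
\end{proof}

\appendix
\section{The third cumulant}

\begin{lemma}\label{lem:kappa}
With $\kappa$ as defined at~\eqref{eq:kappa}, $\Lambda'''(0)=\kappa$.
\end{lemma}

\begin{proof}
Let $e_j(x):=\Exp(P_x+1-2x)^j$. On $[0,1]$ we have $e_j(x)=(1-2x)^j$. For $x>1$ we have $e_1=0$ and $e_2=v$, and $e_3(x)/x\to\Lambda'''(0)$ by Lemma~\ref{lem:spectral}. Let $E(x):=\int_0^xe_3$, so that $E(1)=0$. Taking third moments in~\eqref{eq:rde} gives $xE'=2E+6\,e_1*e_2$ for $x>1$. Therefore
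\[
\Lambda'''(0)=\lim_{x\to\infty}\frac{2E(x)}{x^2}=12\int_1^\infty\frac{(e_1*e_2)(x)}{x^3}\ud x=12\int_0^\infty e_2(y)\int_{(1-y)^+}^1\frac{1-2s}{(y+s)^3}\ud s\ud y.
\]
Evaluating the inner integral,
\[
\Lambda'''(0)=6\int_0^1\frac{(1-2y)^2(2y^3+y^2-2y)}{(1+y)^2}\ud y+6\int_1^2\frac{v(y)\ud y}{y^2(1+y)^2}+6\int_2^\infty\frac{v(y)\ud y}{y^2(1+y)^2}.
\]
Put $l:=\log2$, $l':=\log\frac32$ and $D:=\int_{1/2}^1s^{-1}\log(1+s)\ud s$. Insert $v$ from Proposition~\ref{prop:known}, use partial fractions, and integrate the logarithmic term by parts. The three terms are, in order,
\[
36l-25,\qquad48D+60l'-44l-48ll'+2,\qquad48ll'-16l-30l'+10.
\]
Their sum is $48D+30l'-24l-13=\kappa$.
\end{proof}

\end{document}
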